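\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\title{Higgledy-piggledy line sets beyond dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainres}{Main Results}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conf}[thm]{Configuration}
\newtheorem{prob}[thm]{Open Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pg}[2]{\mathrm{PG}(#1,#2)}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\maketitle

\begin{abstract}
A set of lines of $\pg{N}{q}$ is higgledy-piggledy if every hyperplane is spanned by its points on these lines. For $q\geq N$, such a set has at least $N+\lfloor N/2\rfloor$ elements. This bound was known to be attained for $N\leq5$, the case $N=4$ being a theorem of Denaux.

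We prove that it is also attained for $N=6$ and $N=7$, by nine and ten lines respectively, for every sufficiently large prime power $q$. The best earlier constructions use eleven and twelve lines.

For $N\geq8$ and $q\geq10N$, we show that $2N-2$ lines suffice if $N$ is even and that $2N-3$ lines suffice if $N$ is odd. This improves the bounds of Fancsali and Sziklai and of Lia and Van de Voorde.

We derive consequences for minimal codes, covering codes and resolving sets.
\end{abstract}

{\it Keywords:} Hermitian forms, Higgledy-piggledy sets, Minimal codes, Strong blocking sets.

{\it Mathematics Subject Classification:} 05B25, 51E20, 51E21, 94B05.

\section{Introduction}

Let $q$ be a prime power and let $\pg{N}{q}$ be the projective space of dimension $N\geq2$ over $\FF_q$. We are interested in the number of lines needed to generate all of its hyperplanes.

\begin{df}
A point set of $\pg{N}{q}$ is a \emph{strong $k$-blocking set} if every $(N-k)$-subspace is spanned by the points of the set that it contains. A set of $k$-subspaces is \emph{higgledy-piggledy} if its union is a strong $k$-blocking set. We write $h(N,q)$ for the smallest size of a higgledy-piggledy line set of $\pg{N}{q}$.
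\end{df}

The standard \textbf{lower bound} is due to Fancsali and Sziklai \cite{FS1} for large $q$, and to H\'eger and Nagy in general.

\begin{thm}[{\cite[Theorem 3.12]{HN}}]\label{Res_Lower}
$h(N,q)\geq N+\left\lfloor\frac N2\right\rfloor-\left\lfloor\frac{N-1}{q}\right\rfloor$.
\end{thm}

For $q$ large compared to $N$, the best general \textbf{upper bounds} that we know of are the following.

\begin{thm}\label{Res_Upper}\
\begin{enumerate}
\item \cite{FS1} If $q\geq2N-1$, then $h(N,q)\leq2N-1$.
\item \cite{LV} If $N$ is odd and $q>\frac{2}{\ln2}(N+1)$, then $h(N,q)\leq2N-2$.
\end{enumerate}
\end{thm}

Over an algebraically closed field, $2N-1$ lines are necessary \cite{FS1}, so any further saving has to use the arithmetic of $\FF_q$. Probabilistic constructions \cite{BDGP,HN} do better when $N$ is large compared to $q$, a range that we do not consider.

In dimensions three, four and five, dedicated constructions reach the value $N+\lfloor N/2\rfloor$.

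\begin{thm}\label{Res_Small}
For every $q$, there is a higgledy-piggledy set consisting of
\begin{enumerate}
\item \cite{DGMP,FS1} four lines of $\pg{3}{q}$,
\item \cite{Denaux} six lines of $\pg{4}{q}$, two of which meet,
\item \cite{BCMP} seven lines of $\pg{5}{q}$.
\end{enumerate}
\end{thm}

The second item is the main theorem of \cite{Denaux}. Six disjoint lines had been found before in \cite{BKMP}, for $q>36086$ coprime to $6$. The problem on planes of $\pg{5}{q}$ posed in \cite{Denaux} has since been solved \cite{DDV}. For lines, to our knowledge, the value of $h(N,q)$ for large $q$ was open for every $N\geq6$.

\bigskip
Section \ref{Sect_Methods} collects the tools. Section \ref{Sect_Seven} settles the next two dimensions, and Section \ref{Sect_General} extends the counts $6=2\cdot4-2$ and $7=2\cdot5-3$ of Theorem \ref{Res_Small} to all $N\geq8$.

\begin{mainres}
There is an absolute constant $q_0$ for which the following holds.
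\begin{enumerate}
\item $h(7,q)=10$ for all $q\geq q_0$ (Theorem \ref{Thm_Ten}).
\item $h(6,q)=9$ for all $q\geq q_0$ (Corollary \ref{Crl_Nine}).
\item $h(N,q)\leq2N-3$ if $N\geq9$ is odd and $q\geq10N$ (Theorem \ref{Thm_Odd}).
\item $h(N,q)\leq2N-2$ if $N\geq8$ is even and $q\geq10N$ (Corollary \ref{Crl_Even}).
\end{enumerate}
The same statements hold for $(N-2)$-subspaces in place of lines (Corollary \ref{Crl_Dual}).
\end{mainres}

There is no restriction on the characteristic, and no computer search is involved. The constant $q_0$ comes from the Lang--Weil estimate, and we have not computed it. Applications are given in Section \ref{Sect_Codes}.

\section{Construction methods}\label{Sect_Methods}

A \emph{transversal} of a set of $k$-subspaces of $\pg{N}{q}$ is an $(N-k-1)$-subspace that meets all of them.

\begin{thm}[{\cite[Theorem 4 and Proposition 5]{FS2}}]\label{Res_Criterion}
A set of $k$-subspaces without a transversal is higgledy-piggledy. Conversely, a higgledy-piggledy set with at most $q$ elements has no transversal.
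\end{thm}

We use the three methods discussed in \cite{Denaux}, phrased in terms of transversals.

\subsubsection*{Projection}

\begin{lm}\label{Lm_Projection}
If $m$ pairwise disjoint lines of $\pg{N+1}{q}$ have no transversal, then some set of at most $m-1$ lines of $\pg{N}{q}$ has no transversal.
\end{lm}
\begin{proof}
Take a point $P$ on one of the lines and project the others from $P$. A transversal of the images lifts to a subspace $\Pi$ of codimension two through $P$. For each projected line $\ell$, the space $\Pi$ contains a line of the plane $\langle P,\ell\rangle$, and so meets $\ell$. Thus $\Pi$ is a transversal of all $m$ lines.
\end{proof}

\subsubsection*{Dualisation}

A line and an $(N-2)$-subspace meet precisely when they lie in a common hyperplane, that is, when their duals meet. Hence a line set has a transversal if and only if the dual set of $(N-2)$-subspaces has one.

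\subsubsection*{Field reduction}

Let $V$ be a $d$-dimensional vector space over $\FF_{q^2}$. Viewed over $\FF_q$, it defines $\pg{2d-1}{q}$. The lines $\ell(v):=\FF_{q^2}v$, $v\neq0$, form a Desarguesian spread; in particular, any two of them are equal or disjoint.

Fix a non-zero $\varepsilon\in\FF_{q^2}$ with $\varepsilon^q=-\varepsilon$. For $\FF_{q^2}$-linear forms $f,g$ on $V$, put
\[
H_{f,g}(v):=\varepsilon\big(f(v)g(v)^q-f(v)^qg(v)\big).
\]
The following link with Hermitian forms was used in \cite{BCMP}; see also \cite{ABN2}.

\begin{lm}\label{Lm_Hermitian}
Every subspace of codimension two in $\pg{2d-1}{q}$ is given by $f+f^q=g+g^q=0$ for some $\FF_{q^2}$-linear forms $f,g$ that are independent over $\FF_q$. For such $f$ and $g$, the form $H_{f,g}$ is Hermitian of rank $1$ or $2$, and it vanishes at $v$ whenever the subspace meets $\ell(v)$.
\end{lm}
\begin{proof}
Each $\FF_q$-linear form on $V$ equals $f+f^q$ for a unique $\FF_{q^2}$-linear form $f$. The rank of $H_{f,g}$ is $2$ if $f,g$ are independent over $\FF_{q^2}$, and is $1$ if $g=\mu f$ with $\mu\notin\FF_q$. If $\lambda v\neq0$ lies in the subspace, then $\lambda f(v)$ and $\lambda g(v)$ both lie in $\varepsilon\FF_q$. So $f(v)$ and $g(v)$ are dependent over $\FF_q$, and $H_{f,g}(v)=0$.
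\end{proof}

\section{Higgledy-piggledy line sets of $\pg{7}{q}$ and $\pg{6}{q}$}\label{Sect_Seven}

Hermitian forms in four variables are linear functions on a $16$-dimensional space over $\FF_q$. We first exhibit an $8$-dimensional subspace on which none of the forms of Lemma \ref{Lm_Hermitian} vanishes identically. We then find ten vectors such that vanishing at these vectors forces vanishing on that subspace.

\begin{nt}
In this section, $V:=\FF_{q^4}^2$, and $\lambda\in\FF_{q^2}$ acts by $\lambda\cdot(x,y):=(\lambda x,\lambda^qy)$. We write $\Tr$ for the trace from $\FF_{q^4}$ to $\FF_q$. Define
\[
\Phi(x,y):=\big(xy,\;xy^{q^2},\;x^{q+1},\;y^{q+1}\big)\in\FF_{q^4}^4,
\]
so that $\Phi(\lambda\cdot v)=\lambda^{q+1}\Phi(v)$. For $\alpha\in\FF_{q^4}^*$, let
\[
W_\alpha:=\{(0,\xi,-\alpha\zeta,\zeta):\xi,\zeta\in\FF_{q^4}\}.
\]
\end{nt}

The choice of $W_\alpha$ is modelled on the APN functions of Zhou and Pott \cite{ZP}, and the last paragraph of the next proof is essentially their computation.

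\begin{lm}\label{Lm_Certificate}
Suppose that $\alpha\in\FF_{q^4}^*$ is not a $(q+1)$-th power, and let $v_1,\dots,v_m\in V\setminus\{0\}$. If the $\FF_q$-span of $\Phi(v_1),\dots,\Phi(v_m)$ contains $W_\alpha$, then $\ell(v_1),\dots,\ell(v_m)$ have no transversal.
\end{lm}
\begin{proof}
Suppose that $\Tr(ax+by)=\Tr(cx+dy)=0$ defines a transversal, where $(a,b)$ and $(c,d)$ are independent over $\FF_q$. These two forms equal $f+f^q$ and $g+g^q$ for the $\FF_{q^2}$-linear forms
\[
f=ax+(by)^q+(ax)^{q^2}+(by)^{q^3},\qquad g=cx+(dy)^q+(cx)^{q^2}+(dy)^{q^3}.
\]
The sixteen monomials of $H_{f,g}$ are the conjugates of the four coordinates of $\Phi$. Collecting them gives $H_{f,g}=\Lambda\circ\Phi$, where
\[
\Lambda(X_1,X_2,X_3,X_4)=\Tr\Big(\varepsilon\big[(ad-bc)X_1+(ad^{q^2}-b^{q^2}c)X_2+(ac^q-a^qc)X_3-(bd^q-b^qd)X_4\big]\Big).
\]
By Lemma \ref{Lm_Hermitian}, the $\FF_q$-linear form $\Lambda$ vanishes at every $\Phi(v_j)$, and hence on $W_\alpha$. Therefore
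\[
ad^{q^2}=b^{q^2}c\qquad\text{and}\qquad\alpha(ac^q-a^qc)+(bd^q-b^qd)=0.
\]

The first equation gives $c=\mu a$ and $d=\mu^{q^2}b$ for some $\mu\in\FF_{q^4}$. By independence, $\delta:=\mu^q-\mu$ is non-zero. The second equation becomes $\alpha\delta a^{q+1}+\delta^{q^2}b^{q+1}=0$, that is,
\[
\alpha a^{q+1}=-\big(b\delta^{q-1}\big)^{q+1}.
\]
As $(a,b)\neq(0,0)$, both $a$ and $b$ are non-zero. Since $-1$ is a $(q+1)$-th power in $\FF_{q^2}$, it follows that $\alpha$ is a $(q+1)$-th power, a contradiction.
\end{proof}

To apply the lemma with $m=10$, we look for ten vectors $(x,y)$ whose images $(xy,\,x^{q+1}+\alpha y^{q+1})$ lie on one affine $\FF_q$-line $\{(t-\theta,\beta t+\gamma):t\in\FF_q\}$. Put $u=x^{q+1}$ and treat conjugates as separate variables. This leads to the following system.

\begin{conf}\label{Conf_System}
Indices $i,j$ are taken modulo $4$. Given sixteen parameters $\theta_i,\alpha_i,\beta_i,\gamma_i$ with all $\alpha_i\neq0$, put $z_i:=t-\theta_i$ and $w_i:=\beta_it+\gamma_i$. A \emph{solution} is a tuple $(t,u_0,u_1,u_2,u_3)$ with $z_0z_1z_2z_3\neq0$ and
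\begin{align}
u_i^2-w_iu_i+\alpha_iz_iz_{i+1}&=0\qquad(i=0,1,2,3),\label{Eq_Quadratics}\\
u_0u_2-u_1u_3&=0.\label{Eq_Torus}
\end{align}
In a solution, all $u_i$ are non-zero. A solution is \emph{simple} if the Jacobian determinant of the five equations with respect to the five unknowns is non-zero there. To each solution we attach the vector
\[
\Psi:=(1,t,u_0,u_1,u_2,u_3,r_0,r_1,r_2,r_3),\qquad r_i:=z_{i+2}\,u_i/u_{i+1}.
\]
\end{conf}

\begin{nt}
Let $\KK$ be the algebraic closure of $\FF_q$, and let $E$ be the field of rational functions over $\KK$ in the sixteen parameters. Let $\Omega$ be the set of solutions over an algebraic closure $\overline E$, and let $G$ be the permutation group induced on $\Omega$ by $\mathrm{Aut}(\overline E/E)$.
\end{nt}

\begin{lm}\label{Lm_Pairs}
The set $\Omega$ is finite, its elements have distinct $t$-coordinates, and any two ordered pairs of distinct elements of $\Omega$ are in the same $G$-orbit.
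\end{lm}
\begin{proof}
Equation \eqref{Eq_Torus} defines an irreducible threefold $T\subseteq(\KK^*)^4$. Let $I_1$ be the variety of parameter tuples together with one solution. Solving \eqref{Eq_Quadratics} for the $\gamma_i$ identifies $I_1$ with an open subset of $\Aff^{12}\times\Aff^1\times T$. So $I_1$ is irreducible of dimension $16$, and its generic fibre $\Omega$ over the parameter space is finite.

Suppose that $(t,u)$ and $(t,u')$ are distinct solutions. Then $u'_i=\alpha_iz_iz_{i+1}/u_i$ for all $i$ in a non-empty set $J$, and $u_i'=u_i$ for $i\notin J$. Each $\alpha_i$ with $i\in J$ is a free coordinate on $I_1$ and occurs on just one side of $u_0'u_2'=u_1'u_3'$. This equation therefore defines a subvariety of $I_1$ of dimension at most $15$, which misses the generic fibre.

Finally, let $I_2$ be the variety of parameter tuples together with two solutions $(t,u)$ and $(t',u')$, where $t\neq t'$. Solving for the $\beta_i$ and $\gamma_i$ identifies $I_2$ with an open subset of $\Aff^8\times(\Aff^1\times T)^2$. Hence $I_2$ is irreducible of dimension $16$, and the points of its generic fibre are conjugate over $E$.
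\end{proof}

We need to know the quadratics \eqref{Eq_Quadratics} at $t=\theta_j$. For $i\in\{j-1,j\}$, the roots are $0$ and $w_i(\theta_j)\neq0$. For $i\in\{j+1,j+2\}$, we get the polynomial
\[
P_{ij}(U):=U^2-w_i(\theta_j)U+\alpha_i(\theta_j-\theta_i)(\theta_j-\theta_{i+1}),
\]
whose constant term is a non-zero element of $\KK(\theta,\alpha)$. Each index $i$ occurs with two values of $j$, so the middle coefficients of these eight polynomials are algebraically independent generators of $E$ over $\KK(\theta,\alpha)$. Consequently, in every characteristic, each $P_{ij}$ is separable, and is irreducible over the splitting field of the other seven. The splitting field $E'$ of all eight thus has Galois group $(\mathbb{Z}/2\mathbb{Z})^8$ over $E$, which swaps the eight pairs of roots independently.

In particular, all four quadratics \eqref{Eq_Quadratics} have simple roots at $t=\theta_j$, so they split over the power series ring $E'[[z_j]]$.

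\begin{lm}\label{Lm_AtMost}
$|\Omega|\leq16$.
\end{lm}
\begin{proof}
Let $R$ be the product of $u_0u_2-u_1u_3$ over the sixteen ways of choosing one root $u_i$ of each quadratic \eqref{Eq_Quadratics}, with $t$ an indeterminate. This product is homogeneous of degree $32$ in the roots, and symmetric in the two roots of each quadratic. The sum and product of these two roots have degrees $1$ and $2$ in $t$. Hence $R\in E[t]$ and $\deg R\leq32$. The zeros of $R$ other than the $\theta_j$ are exactly the $t$-coordinates of the solutions, so $R\neq0$ by Lemma \ref{Lm_Pairs}.

Now expand the factors in $E'[[z_j]]$. In four of them, both $u_{j-1}$ and $u_j$ are divisible by $z_j$. As $j-1$ and $j$ have opposite parity, these four factors are divisible by $z_j$. Thus $(z_0z_1z_2z_3)^4$ divides $R$. This leaves at most sixteen other zeros, and each belongs to a single solution by Lemma \ref{Lm_Pairs}.
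\end{proof}

\begin{lm}\label{Lm_Generic}
The set $\Omega$ consists of sixteen simple solutions, the group $G$ contains the alternating group $A_{16}$, and the sixteen vectors $\Psi$ span $\overline E^{\,10}$.
\end{lm}
\begin{proof}
Let $s$ be a new indeterminate, and replace \eqref{Eq_Torus} by
\begin{equation}\label{Eq_Deformed}
u_0u_2-s\,u_1u_3=0.
\end{equation}
Taking $u_0/s$ as a new unknown turns this system into the original one, with $\alpha_0,\beta_0,\gamma_0$ replaced by $\alpha_0/s^2,\beta_0/s,\gamma_0/s$. The new parameters and $s$ are algebraically independent generators of $E(s)$, and the coordinates of $\Psi$ only change by powers of $s$. A purely transcendental extension of the base field affects none of the assertions. So we may work with \eqref{Eq_Quadratics} and \eqref{Eq_Deformed} over $E(s)$, and Lemmas \ref{Lm_Pairs} and \ref{Lm_AtMost} still apply.

\emph{The solutions.} For each $j$, define a set $\Omega_j$ of four points with $t=\theta_j$ by the middle columns of the table below. Each free coordinate $u_i$ runs through the two roots of $P_{ij}$. The last column is used later.
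\[
\begin{array}{c|c|c|c}
j&\text{fixed coordinates}&\text{free coordinates}&\text{surviving quotient}\\\hline
0&u_0=0,\ u_3=w_3(\theta_0)&u_1,u_2&z_1u_2/u_1\\
1&u_0=0,\ u_1=w_1(\theta_1)&u_2,u_3&z_0u_2/u_3\\
2&u_2=0,\ u_1=w_1(\theta_2)&u_3,u_0&z_3u_0/u_3\\
3&u_2=0,\ u_3=w_3(\theta_3)&u_0,u_1&z_2u_0/u_1
\end{array}
\]
At a point of $\Omega_j$, the equations \eqref{Eq_Quadratics} determine the $u_i$ as elements of $E'[[z_j]]$. Three of them are units. The remaining one is $u_0$ or $u_2$, and it has order exactly one because $u_i(w_i-u_i)=\alpha_iz_iz_{i+1}$. Hence $u_0u_2/(u_1u_3)$ has order one in $z_j$, and \eqref{Eq_Deformed} can be solved uniquely for $z_j$ as a series of order one in $E'[[s]]$.

Each of the sixteen points is therefore the constant term of a unique solution over $E'[[s]]$. This solution is simple: at $s=0$, its Jacobian determinant is $\pm\prod_i(2u_i-w_i)\cdot\frac{d}{dt}(u_0u_2)\neq0$. By Lemma \ref{Lm_AtMost}, there are no other solutions.

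\emph{The group.} The group $\mathrm{Gal}(E'/E)$ acts on $E'((s))$ coefficientwise and fixes $E(s)$. It permutes the solutions in the same way as their constant terms. The swaps of the roots of $P_{10}$ and of $P_{20}$ thus generate a subgroup of $G$ that is transitive on four solutions and fixes the other twelve. By Lemma \ref{Lm_Pairs}, $G$ is doubly transitive, hence primitive.

Marggraf's theorem \cite[Theorem 13.5]{Wielandt} states that a primitive group of degree $n$ contains $A_n$ if it has a subgroup that is transitive on $k$ points, $1<k<n/2$, and fixes all the others. We conclude that $G\supseteq A_{16}$.

\emph{The span.} By \eqref{Eq_Deformed},
\[
(r_0,\;sr_1,\;r_2,\;sr_3)=(z_2u_0/u_1,\;z_3u_0/u_3,\;z_0u_2/u_3,\;z_1u_2/u_1).
\]
The denominators are units of $E'[[s]]$, so we may set $s=0$. It suffices to show that $1,t,u_0,\dots,u_3$ and these four quotients are linearly independent as functions on $\Omega_0\cup\dots\cup\Omega_3$.

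Consider a linear relation between them. On $\Omega_j$, the functions $t$, $u_{j-1}$ and $u_j$ are constant, and all quotients vanish except the one in the table. That one is a non-zero constant multiple of $X/Y$, where $X$ and $Y$ are the free coordinates. The functions $1,X,Y,X/Y$ are independent on a $2\times2$ grid with non-zero coordinates. So the coefficients of $u_{j+1}$, $u_{j+2}$ and the surviving quotient are zero. Letting $j$ vary leaves a relation between $1$ and $t$ only, and this is trivial because $\theta_0\neq\theta_1$.
\end{proof}

We can now return to the finite field.

\begin{thm}\label{Thm_Ten}
There is an absolute constant $q_0\geq10$ such that, for every prime power $q\geq q_0$, some ten lines of a Desarguesian spread of $\pg{7}{q}$ have no transversal. In particular, $h(7,q)=10$.
\end{thm}
\begin{proof}
Let $\mathcal{T}\subseteq\Aff^{16}\times(\Aff^5)^{10}$ be the variety over $\KK$ of parameter tuples together with ten simple solutions, subject to the following open conditions:
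\begin{itemize}
\item the $\theta_i$ are pairwise distinct,
\item $\alpha_0\alpha_2\neq\alpha_1\alpha_3$,
\item the ten vectors $\Psi$ are linearly independent.
\end{itemize}
As the solutions are simple, $\mathcal{T}\to\Aff^{16}$ is \'etale. So every component of $\mathcal{T}$ meets the generic fibre. By Lemma \ref{Lm_Generic}, this fibre is a non-empty set of ordered $10$-tuples of distinct elements of $\Omega$. It is a single $G$-orbit, since $A_{16}$ is $10$-transitive. Hence $\mathcal{T}$ is irreducible over $\KK$, of dimension $16$.

Apart from the ten coordinates $t$, the coordinates of the ambient space come in quadruples $(\xi_0,\dots,\xi_3)$. Fix a basis $e_1,\dots,e_4$ of $\FF_{q^4}$ over $\FF_q$, and make the invertible substitution $\xi_i=\sum_ke_k^{q^i}X_k$ in every quadruple. Raising the new coordinates to the $q$-th power corresponds to replacing $\xi_i$ by $\xi_{i-1}^q$ and $t$ by $t^q$. This map preserves $\mathcal{T}$, because the defining conditions have integer coefficients and are invariant under the shift $i\mapsto i+1$.

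In the new coordinates, $\mathcal{T}$ is therefore an absolutely irreducible variety over $\FF_q$. The number and degrees of its defining equations and inequations are bounded independently of $q$. By the Lang--Weil estimate \cite{LW}, it has $q^{16}+O(q^{31/2})$ rational points, with an absolute implied constant. So it has a rational point once $q\geq q_0$.

At such a point, each $t$ lies in $\FF_q$, and each quadruple has the form $(\xi,\xi^q,\xi^{q^2},\xi^{q^3})$ with $\xi\in\FF_{q^4}$. Write $\theta,\alpha,\beta,\gamma,u$ for the entries with index $0$. An element $\xi\in\FF_{q^4}^*$ is a $(q+1)$-th power if and only if $\xi^{1+q^2}=\xi^{q+q^3}$. Hence $\alpha$ is not a $(q+1)$-th power, while \eqref{Eq_Torus} allows us to write $u=x^{q+1}$ in each of the ten solutions. Put $y:=(t-\theta)/x$. Then
\[
\Phi(x,y)=(t-\theta,\;r_0,\;u,\;z_0z_1/u),
\]
and $u+\alpha z_0z_1/u=\beta t+\gamma$ by \eqref{Eq_Quadratics}. We obtain ten non-zero vectors $v_1,\dots,v_{10}$ with
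\[
\Phi(v_k)\in W:=W_\alpha+\big\langle(1,0,\beta,0),\,(-\theta,0,\gamma,0)\big\rangle_{\FF_q},\qquad\dim_{\FF_q}W\leq10.
\]

Suppose that $\sum_k\lambda_k\Phi(v_k)=0$ with $\lambda_k\in\FF_q$. Since $\theta\notin\FF_q$, the first coordinate shows that the same relation holds for the entries $1$ and $t$ of the ten vectors $\Psi$. The second and third coordinates and their conjugates show that it holds for all entries $r_i$ and $u_i$. Hence all $\lambda_k$ are zero.

The vectors $\Phi(v_k)$ thus form a basis of $W\supseteq W_\alpha$. In particular, the lines $\ell(v_k)$ are distinct, and by Lemma \ref{Lm_Certificate} they have no transversal. Theorems \ref{Res_Criterion} and \ref{Res_Lower} give $h(7,q)=10$.
\end{proof}

\begin{crl}\label{Crl_Nine}
If $q\geq q_0$, then some nine lines of $\pg{6}{q}$ have no transversal, and $h(6,q)=9$.
\end{crl}
\begin{proof}
Apply Lemma \ref{Lm_Projection} to the ten lines above, and use Theorems \ref{Res_Criterion} and \ref{Res_Lower}.
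\end{proof}

\begin{rmk}
Over $\mathbb{C}$, finding vectors at which no Hermitian form of rank $1$ or $2$ vanishes simultaneously is the phase retrieval problem. Huang and Kim \cite{HK} show that it requires eleven vectors in $\mathbb{C}^4$. Our construction with ten vectors relies on a field extension of degree four, which $\mathbb{R}$ does not have.
\end{rmk}

The ten lines are \emph{optimal} in the sense of \cite{Denaux}. In even dimension, that notion also asks for two intersecting lines, which our projection does not provide.

\begin{prob}
Is there a higgledy-piggledy set of nine lines of $\pg{6}{q}$, two of which meet?
\end{prob}

\section{Higgledy-piggledy line sets of $\pg{N}{q}$, $N\geq8$}\label{Sect_General}

Lia and Van de Voorde \cite{LV} obtain $2N-2$ lines of a Desarguesian spread by repeated averaging. With one line fewer, the expected number of Hermitian forms to be avoided is close to one, and averaging alone does not suffice. We average over all lines but the last, and choose the last one by means of three moments.

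\begin{nt}
Let $V:=\FF_{q^2}^d$ with $d\geq5$, and let $q\geq7$. A \emph{form} is a Hermitian form on $V$ of rank $1$ or $2$, taken up to a factor in $\FF_q^*$. Two forms of rank $2$ are \emph{skew} if their radicals span $V$. Put
\[
p:=\frac{q^2+q-1}{q^3},\qquad\eta:=1+\frac1q,\qquad\text{so that}\qquad\frac1q<p<\frac\eta q<\frac1{q-1}.
\]
\end{nt}

A form of rank $2$ is determined by its radical $R$ and its zero set in $\mathrm{PG}(V/R)\cong\pg{1}{q^2}$. This zero set can be any of the $q(q^2+1)$ Baer sublines, each of which has $q+1$ points. Hence the form vanishes at a uniformly random $v\in V$ with probability $(1+(q+1)(q^2-1))/q^4=p$. For a form of rank $1$, the probability is $q^{-2}$.

\begin{lm}\label{Lm_Probabilities}
Let $v\in V$ be uniformly random, and consider distinct forms of rank $2$.
\begin{enumerate}
\item Two skew forms both vanish at $v$ with probability $p^2$.
\item Two non-skew forms both vanish at $v$ with probability at most $2\eta/q^2$.
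\item Three pairwise skew forms all vanish at $v$ with probability at most $2p^3$.
\end{enumerate}
\end{lm}
\begin{proof}
Denote the forms by $H_i$ and their radicals by $R_i$. The first statement holds because $V\to V/R_1\times V/R_2$ is onto.

For the second, suppose first that $R_1=R_2$. Distinct Baer sublines share at most two points, so the probability is at most $(2q^2-1)/q^4$. Otherwise, there are independent coordinates $x,y,z$ with $H_1=H_1(x,y)$ and $H_2=H_2(x,z)$. For each $x\neq0$, there are at most $q+1$ choices for $y$ and at most $q+1$ for $z$. So the probability is at most
\[
\frac{q^4+(q^2-1)(q+1)^2}{q^6}<\frac{2\eta}{q^2}.
\]

For the third, note that $R_1\cap R_2$ and $R_3\cap R_2$ both have codimension two in $R_2$. Let $X$ be a common complement of them in $R_2$. Then $V=X\oplus R_1$. Writing $v=x+y$ accordingly, we have $H_1(v)=H_1(x)$ and $H_2(v)=H_2(y)$. Both $X$ and $R_1$ map onto $V/R_3$, so the images $\bar x$ and $\bar y$ in this quotient are uniform.

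Condition on $H_1(x)=0$ and $H_2(y)=0$, two independent events of probability $p$. Then $x$ and $y$ remain independent, and the distribution of $x$ is invariant under $\FF_{q^2}^*$. The conditional probability that $\bar y=0$ is at most $q^{-4}/p<q^{-3}$. For fixed $\bar y\neq0$, the conditional probability that $\bar x\in\FF_{q^2}\bar y$ is at most $q^{-2}/p<q^{-1}$. If $\bar x$ and $\bar y$ are linearly independent, then the $q^2-1$ vectors $\lambda\bar x+\bar y$, $\lambda\in\FF_{q^2}^*$, represent distinct points, so at most $q+1$ of them are zeros of $H_3$. Altogether, the conditional probability that $H_3(v)=0$ is at most
\[
\frac1{q^3}+\frac1q+\frac1{q-1}=2p-\frac1{q^2}\left(1-\frac3q-\frac1{q-1}\right)<2p.\qedhere
\]
\end{proof}

\begin{lm}\label{Lm_LastVector}
Consider $s$ pairwise skew forms of rank $2$, together with $r$ arbitrary forms. If $(s+2r)p\leq1.3$, then there is a vector at which none of these forms vanishes.
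\end{lm}
\begin{proof}
Let $Y$ count how many of the first $s$ forms vanish at a random vector, and put $\mu:=sp$. By Lemma \ref{Lm_Probabilities},
\[
\EE[Y]=\mu,\qquad\EE[Y(Y-1)]=\mu(\mu-p),\qquad\EE[Y(Y-1)(Y-2)]\leq2\mu^2(\mu-p).
\]
We use an inequality of Bonferroni type. The polynomial
\[
-\tfrac1{20}(Y-1)(Y-4)(Y-5)=1-Y+\tfrac7{20}Y(Y-1)-\tfrac1{20}Y(Y-1)(Y-2)
\]
equals $1$ at $Y=0$ and is non-positive at every positive integer. Taking expectations and using $\mu(7-2\mu)\leq49/8$, we get
\[
\Pr(Y=0)\geq F(\mu)-\frac p3,\qquad\text{where }F(\mu):=1-\mu+\frac{\mu^2(7-2\mu)}{20}.
\]
Now $F'\leq-1+\frac{49}{120}<-\frac12$ everywhere, and $F(1.3)=0.0718>p/3$. Hence
\[
\Pr(Y=0)>\frac{1.3-\mu}{2}\geq rp.
\]
The probability that one of the other $r$ forms vanishes is at most $rp$, which proves the lemma.
\end{proof}

\begin{thm}\label{Thm_Odd}
Let $N\geq9$ be odd and $q\geq10(N-1)$. Then some set of at most $2N-3$ lines of a Desarguesian spread of $\pg{N}{q}$ has no transversal. In particular, $h(N,q)\leq2N-3$.
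\end{thm}
\begin{proof}
Write $N=2d-1$. Then $d\geq5$ and $q\geq20(d-1)\geq80$, so $\eta^{4d-4}\leq e^{1/5}<1.23$.

There are fewer than $q^{2d}$ forms of rank $1$. The number of forms of rank $2$ is
\[
\frac{(q^{2d}-1)(q^{2d-2}-1)}{(q^4-1)(q^2-1)}\cdot q(q^2+1)<\frac{q^{4d-1}}{(q^2-1)^2}\leq\eta\,q^{4d-5}.
\]
The radicals of two non-skew forms of rank $2$ lie in a common hyperplane of $V$. So the number of forms of rank $2$ that are not skew to a given one is at most
\[
(q^2+1)\cdot\frac{q^{2d-2}-1}{q^2-1}\cdot q(q^2+1)\leq\eta\,q^{2d+1}.
\]

Choose $4d-6$ vectors of $V$ independently and uniformly, and say that a form \emph{survives} if it vanishes at all of them. Let $S_i$ be the number of surviving forms of rank $i$. Let $B$ be the number of unordered non-skew pairs of distinct surviving forms of rank $2$. By the counts above and Lemma \ref{Lm_Probabilities},
\begin{align*}
p\,\EE[S_2]&\leq\eta\,q^{4d-5}p^{4d-5}\leq\eta^{4d-4}<1.23,\\
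\EE[S_1]&\leq q^{2d}q^{-2(4d-6)}<0.01,\\
\EE[B]&\leq\tfrac12\eta^2q^{6d-4}\left(\frac{2\eta}{q^2}\right)^{4d-6}=512\,\eta^{4d-4}\left(\frac4q\right)^{2d-8}<\frac{512\cdot1.23}{400}<1.58.
\end{align*}
As $p<1/79$, some choice of the vectors satisfies
\[
(S_2+2S_1+2B)\,p<1.23+\frac{3.2}{79}<1.3.
\]

Fix such a choice. Set aside the survivors of rank $1$ and one member of each non-skew pair. These are $r\leq S_1+B$ forms, and the remaining $s\leq S_2$ survivors are pairwise skew. Lemma \ref{Lm_LastVector} provides one more vector, at which no survivor vanishes. After discarding zero vectors, we have at most $4d-5=2N-3$ vectors, and no form vanishes at all of them. By Lemma \ref{Lm_Hermitian}, the corresponding spread lines have no transversal.
\end{proof}

\begin{crl}\label{Crl_Even}
Let $N\geq8$ be even and $q\geq10N$. Then some set of at most $2N-2$ lines of $\pg{N}{q}$ has no transversal. In particular, $h(N,q)\leq2N-2$.
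\end{crl}
\begin{proof}
Theorem \ref{Thm_Odd} gives at most $2N-1$ pairwise disjoint lines of $\pg{N+1}{q}$ without a transversal. Now apply Lemma \ref{Lm_Projection}.
\end{proof}

\begin{crl}\label{Crl_Dual}
For each pair $(N,q)$ in the Main Results, the smallest higgledy-piggledy set of $(N-2)$-subspaces of $\pg{N}{q}$ has exactly $h(N,q)$ elements.
\end{crl}
\begin{proof}
In all these cases, $h(N,q)\leq q$. By Theorem \ref{Res_Criterion}, a set with at most $q$ elements is higgledy-piggledy if and only if it has no transversal, and this property is preserved by dualisation.
\end{proof}

For $N\geq8$, a gap with Theorem \ref{Res_Lower} remains. For instance, $12\leq h(8,q)\leq14$ and $13\leq h(9,q)\leq15$ if $q\geq80$.

\begin{prob}
Is there an $N\geq8$ such that $h(N,q)=N+\lfloor N/2\rfloor$ for infinitely many $q$?
\end{prob}

\section{Consequences for codes and resolving sets}\label{Sect_Codes}

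Let $m(k,q)$ be the smallest length of a $k$-dimensional linear code over $\FF_q$ that is \emph{minimal}, meaning that non-zero codewords with nested supports are proportional. Let $\ell_q(r,R)$ be the smallest length of a linear code over $\FF_q$ with codimension $r$ and covering radius $R$.

A strong $1$-blocking set of $\pg{N}{q}$ with $n$ points gives $m(N+1,q)\leq n$ by \cite{ABN1,TQLZ}, and $\ell_{q^N}(N+1,N)\leq n$ by \cite[Theorem 3.2]{DGMP}. The Main Results therefore imply the following.

\begin{thm}
Both $m(N+1,q)$ and $\ell_{q^N}(N+1,N)$ are at most
\[
\begin{cases}
9(q+1)&\text{if }N=6\text{ and }q\geq q_0,\\
10(q+1)&\text{if }N=7\text{ and }q\geq q_0,\\
(2N-2)(q+1)&\text{if }N\geq8\text{ is even and }q\geq10N,\\
(2N-3)(q+1)&\text{if }N\geq9\text{ is odd and }q\geq10N.
\end{cases}
\]
\end{thm}

For comparison, Theorem \ref{Res_Upper} gives the leading coefficients $11$, $12$, $2N-1$ and $2N-2$.

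A vertex set of a connected graph is \emph{resolving} if every vertex is determined by its distances to the members of the set. A higgledy-piggledy set of $h\leq q$ lines yields a resolving set of size at most $2hq$ in the point-hyperplane incidence graph of $\pg{N}{q}$; see \cite[Lemma 8]{BKMP} and \cite[Section 5]{Denaux}.

\begin{thm}
In the four cases above, the point-hyperplane incidence graph of $\pg{N}{q}$ has a resolving set of size at most $18q$, $20q$, $(4N-4)q$ and $(4N-6)q$, respectively.
\end{thm}

\end{document}
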